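\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mF}{\mathcal F}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mG}{\mathcal G}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\ugd}{\underline{\mathrm{gd}}\,}
\newcommand{\fgd}{\mathrm{gd}_{\mF}}
\newcommand{\catd}{\operatorname{catdim}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title[CAT(0) dimension of Coxeter groups]{The CAT(0) dimension of Coxeter groups and of groups acting on buildings}
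\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all integers $2\leqslant n\leqslant d$ we construct a hyperbolic right-angled Coxeter group whose Bestvina complex has dimension $n$ and whose $\CAT$ dimension is exactly $d$. Thus the $\CAT$ dimension of a Coxeter group is not bounded by any function of its virtual cohomological dimension. This gives a negative answer to a question of Petrosyan and Prytu{\l}a in every dimension at least two. The lower bound comes from a fixed point theorem that applies to all isometric actions, proper or not. It therefore extends to every group acting chamber transitively on a building of the relevant type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Overview}

A finitely generated Coxeter group $W$ has two standard cocompact models for $\underline{E}W$, the classifying space for proper actions. The Davis complex carries an invariant $\CAT$ metric \cite{Davbook}, but its dimension is often larger than necessary. The Bestvina complex \cite{Best}, \cite{PP} has the smallest possible dimension, namely $\vcd W$, with a possible exception when $\vcd W=2$. Its construction is purely topological and supplies no metric.

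Petrosyan and Prytu{\l}a extended the Bestvina complex to thin simple complexes of groups with arbitrary local groups. They asked whether it attains the \emph{$\CAT$ dimension} of the group, that is, the least dimension of a model with an invariant $\CAT$ metric \cite[Question~10.2]{PP}. They report examples, due to Prytu{\l}a, of $2$-dimensional Bestvina complexes with no invariant piecewise linear $\CAT$ metric. They left open both the $\CAT$ dimension of these examples and all cases of dimension above two.

For other groups, the geometric and $\CAT$ dimensions were separated by Brady and Crisp \cite{BC}, Bridson \cite{Bri}, Crisp \cite{Cri}, and Fujiwara, Shioya and Yamagata \cite{FSY}. In each of these papers the difference is one. Larger differences are known for actions on $\CAT$ cube complexes \cite{Jan}, \cite{KO}. The recent preprint \cite{OAI} constructs a hyperbolic group with no geometric $\CAT$ action at all. Coxeter groups always have such actions, so for them the only issue is the dimension.

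We show that, from dimension two onwards, the $\CAT$ dimension of a Coxeter group can be any integer that is at least the dimension of its Bestvina complex. This holds already for groups that are right-angled and hyperbolic.

\subsection*{Statement of results}

Let $G$ be a group and let $\mF$ be a family of subgroups. We write $\catd_{\mF}G$ for the least dimension of a complete $\CAT$ space on which $G$ acts by isometries so that a subgroup fixes a point if and only if it belongs to $\mF$. No cocompactness or polyhedral structure is required. For the family of finite subgroups we write $\catd G$. Remark~\ref{rem:models} compares this with the definition in \cite{PP}.

\begin{theorem}\label{thm:pairs}
For all integers $2\leqslant n\leqslant d$ there is a finitely generated hyperbolic right-angled Coxeter group $W$ whose Bestvina complex has dimension $n$ and which satisfies
\[\vcd W=\ugd W=n \qquad\text{and}\qquad \catd W=d.\]
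\end{theorem}

The assumption $n\geqslant 2$ is necessary, because a Coxeter group with $\vcd W\leqslant 1$ acts properly on a tree. For $n=2$ the obstruction takes a stronger form.

\begin{theorem}\label{thm:fixed}
For every $d\geqslant 1$ there is a finitely generated hyperbolic right-angled Coxeter group $W$ with a $2$-dimensional Bestvina complex and with the following property. Whenever $W$ acts by isometries on a complete $\CAT$ space of dimension at most $d$, some point stabiliser contains the fundamental group of a closed hyperbolic surface.
\end{theorem}

Both lower bounds are read off from the nerve of $W$. Call a finite simplicial complex \emph{$d$-branched} if each of its simplices with at most $d$ vertices, the empty one included, lies in at least two maximal simplices.

\begin{theorem}\label{thm:criterion}
Let $(W,S)$ be a Coxeter system with $S$ finite, and suppose that its nerve has a $d$-branched full subcomplex. Let $G$ act chamber transitively on a building of type $(W,S)$, and let $\mF$ be the family generated by the stabilisers of spherical residues. Then $\catd_{\mF}G>d$. In particular, $\catd W>d$.
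\end{theorem}

A closed pseudomanifold of dimension $d$ is $d$-branched, but in that case $\vcd W>d$ as well. Our main construction, Theorem~\ref{thm:complexes}, produces $d$-branched flag complexes in which every full subcomplex has the homotopy type of a graph. For these nerves cohomology gives no lower bound beyond two.

\begin{corollary}\label{cor:buildings}
For all integers $2\leqslant n\leqslant d$ there is a hyperbolic right-angled Coxeter system $(W,S)$ with the following properties.
\begin{enumerate}
\item For every $G$ and $\mF$ as in Theorem~\ref{thm:criterion}, the Bestvina complex of $G$ has dimension $\fgd G=n$, whereas $\catd_{\mF}G>d$.
\item The Bestvina complex of $W$ has no $W$-invariant $\CAT$ metric inducing its topology.
\end{enumerate}
\end{corollary}

Helly's theorem was applied to fixed point sets in $\CAT$ spaces by Farb \cite{Farb}, and Barnhill \cite{Bar} used it to bound the $\CAT$ dimension of Coxeter groups from below. We combine it with an extremal argument adapted from Wegner's proof that nerves of convex sets in $\mathbb R^d$ are $d$-collapsible \cite{Weg}. Matou\v{s}ek and Tancer \cite{MT} showed that collapsibility can give better bounds than homology, by a factor of about $3/2$.

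\subsection*{Organisation}

Section~\ref{sec:prelim} recalls the Bestvina complex and establishes the basic properties of the $\CAT$ dimension. In Section~\ref{sec:convex} we prove the intersection theorem for convex sets behind all our lower bounds. The branched complexes are constructed in Section~\ref{sec:branched}. Section~\ref{sec:main} contains the proofs of the results above, and Section~\ref{sec:questions} discusses what remains open.

\section{The Bestvina complex and the $\CAT$ dimension}\label{sec:prelim}

\subsection{Right-angled Coxeter groups}

We identify a simplex with its set of vertices, and we regard the empty set as a simplex. For a simplex $\sigma$ of a finite simplicial complex $L$, let $\Lk\sigma$ be its link and let $\St\sigma$ be the set of vertices $v$ such that $\sigma\cup\{v\}$ is a simplex. In particular $\Lk\emptyset=L$. For a set $U$, we denote by $L[U]$ the full subcomplex spanned by the vertices of $L$ that lie in $U$. In a flag complex every link is a full subcomplex. A \emph{square} is a full subcomplex which is a cycle of length four.

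Let $L$ be a finite flag complex. The right-angled Coxeter group $W_L$ is generated by one involution for each vertex of $L$, with the relations that adjacent vertices commute. We use the following facts from \cite{Davbook}. The vertices of a full subcomplex $L'$ generate a subgroup isomorphic to $W_{L'}$, and this subgroup is a retract. The group $W_L$ acts properly and cocompactly on its Davis complex, a $\CAT$ cube complex of dimension $\dim L+1$. By Moussong's theorem, $W_L$ is hyperbolic if and only if $L$ has no squares.

Let $\mQ$ be the poset of simplices of $L$. The Bestvina panels $B_J$, for $J\in\mQ$, are defined by downward induction. If $J$ is maximal, then $B_J$ is a point. Otherwise, $B_J$ is obtained by enlarging $B_{>J}=\bigcup_{J'>J}B_{J'}$ to a compact contractible polyhedron of least dimension. Put $B=B_\emptyset$.

Suppose that $G$ acts chamber transitively on a building whose type is the Coxeter system of $L$, and let $\mF$ be the family generated by the stabilisers of spherical residues. The \emph{Bestvina complex} of $G$ is the Basic Construction $D(B,G(\mQ))$. Its dimension is $\dim B$. By \cite[Corollary~1.7]{PP} it is a cocompact model for $E_{\mF}G$, and
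\begin{equation}\label{eq:vcd}
\mathrm{cd}_{\mF}G=\vcd W_L=\max\{n\mid \widetilde H^{n-1}(\Lk J)\neq 0\text{ for some }J\in\mQ\}.
\end{equation}
Consequently
\begin{equation}\label{eq:chain}
\vcd W_L\leqslant \fgd G\leqslant\dim B.
\end{equation}
The basic case is $G=W_L$, where $\mF$ is the family of finite subgroups.

\begin{lemma}\label{lem:bestvina}
Let $n\geqslant1$. Suppose that the link of every non-maximal simplex of $L$ is homotopy equivalent to a finite complex of dimension at most $n-1$. Then $\dim B\leqslant n$.
\end{lemma}

\begin{proof}
Let $J$ be non-maximal, and assume by induction that $\dim B_{>J}\leqslant n$. The polyhedron $B_{>J}$ is covered by the panels $B_{J\cup\{v\}}$, where $v$ is a vertex of $\Lk J$. The panels indexed by a non-empty set $\tau$ of such vertices intersect in $B_{J\cup\tau}$ if $\tau\in\Lk J$, and have empty intersection otherwise. By the nerve theorem, $B_{>J}\simeq\Lk J$.

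Hence there is a piecewise linear homotopy equivalence $Y\to B_{>J}$ with $Y$ finite and $\dim Y\leqslant n-1$. Its simplicial mapping cone is a compact contractible polyhedron of dimension at most $n$ containing $B_{>J}$. Thus $\dim B_J\leqslant n$.
\end{proof}

To prescribe the virtual cohomological dimension we need the following theorem of Januszkiewicz and \'Swi\k{a}tkowski.

\begin{theorem}[{\cite{JS}}]\label{thm:JS}
For every $n\geqslant2$ there is a finite flag complex $N_n$ without squares which is a closed orientable pseudomanifold of dimension $n-1$.
\end{theorem}

For example, $N_2$ can be a pentagon. Formula~\eqref{eq:vcd} gives $\vcd W_{N_n}=n$.

\subsection{The $\CAT$ dimension}

By the \emph{dimension} of a $\CAT$ space $X$ we mean the supremum of the covering dimensions of its compact subsets. This is Kleiner's geometric dimension \cite{Kle}. It does not exceed the covering dimension of $X$, and it is subadditive under products.

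We recall three facts about a complete $\CAT$ space \cite[Chapter~II.2]{BH}. Every point has a unique nearest point in each non-empty closed convex subset. The fixed point set of a group of isometries is closed and convex. Every finite group of isometries fixes a point. By the last fact, $\catd G$ is the least dimension of a complete $\CAT$ space on which $G$ acts with finite point stabilisers.

\begin{lemma}\label{lem:step}
Let $v$ be a vertex of a finite flag complex $L$, and let $L'$ be the full subcomplex on the remaining vertices. Then
\[\catd W_{L'}\leqslant\catd W_L\leqslant\catd W_{L'}+1.\]
\end{lemma}

\begin{proof}
The first inequality follows by restricting actions. For the second, let $\rho\colon W_L\to W_{L'}$ be the retraction that kills $v$. Let $T$ be the Bass--Serre tree of the decomposition
\[W_L=W_{L'}\ast_{W_{\Lk v}}\big(W_{\Lk v}\times\langle v\rangle\big).\]
The stabiliser of any point of $T$ meets $\ker\rho$ in a group of order at most two.

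Suppose that $W_{L'}$ acts with finite stabilisers on a complete $\CAT$ space $X$. Let $W_L$ act diagonally on $X\times T$, using $\rho$ in the first factor. The restriction of $\rho$ to a point stabiliser has finite image and finite kernel, so the stabiliser is finite. The space $X\times T$ is complete and $\CAT$, and its dimension is at most $\dim X+1$.
\end{proof}

\begin{remark}\label{rem:models}
In \cite{PP} the $\CAT$ dimension is defined using only models for $E_{\mF}G$ with an invariant $\CAT$ metric. We understand such a metric to be complete and to have the dimension of the complex. These models are among the spaces that we allow, so our lower bounds apply to them. Our upper bounds use only Davis complexes and Lemma~\ref{lem:step}, and in the proof of that lemma $X\times T$ is a model for $\underline{E}W_L$ whenever $X$ is a model for $\underline{E}W_{L'}$. The results of the introduction therefore hold with either definition, by the same proofs.
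\end{remark}

\section{Convex sets in $\CAT$ spaces of finite dimension}\label{sec:convex}

We use Helly's theorem in a form that places no openness or closedness condition on the sets.

\begin{theorem}[Ivanov {\cite{Iva}}]\label{thm:helly}
Let $X$ be a $\CAT$ space of dimension at most $d$. If a finite collection of convex subsets of $X$ has empty intersection, then so does some subcollection with at most $d+1$ members.
\end{theorem}

\begin{proposition}\label{prop:star}
Let $X$ be a complete $\CAT$ space of dimension at most $d$ and let $L$ be a finite simplicial complex. Suppose that a closed convex set $C_v\subseteq X$ is given for each vertex $v$ of $L$, and that
\[C_\sigma=\bigcap_{v\in\sigma}C_v\neq\emptyset\qquad\text{for every }\sigma\in L,\]
where $C_\emptyset=X$. Then $L$ has a simplex $\sigma$ with at most $d$ vertices such that
\[\bigcap_{v\in\St\sigma}C_v\neq\emptyset.\]
\end{proposition}

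\begin{proof}
Fix $o\in X$. For $\sigma\in L$, let $p_\sigma$ be the point of $C_\sigma$ nearest to $o$, and let $r(\sigma)$ be its distance from $o$. Choose $\tau\in L$ for which $R=r(\tau)$ is largest. If $R=0$, then $o$ lies in every $C_v$ and we take $\sigma=\emptyset$.

Assume that $R>0$, and let $O$ be the open ball of radius $R$ about $o$. It is convex and disjoint from $C_\tau$. Apply Theorem~\ref{thm:helly} to the collection consisting of $O$ and the sets $C_v$ with $v\in\tau$. Since $C_\tau\neq\emptyset$, the resulting subcollection includes $O$. Hence there is a face $\sigma\subseteq\tau$ with at most $d$ vertices such that $O\cap C_\sigma=\emptyset$. In other words, $r(\sigma)\geqslant R$.

Let $v\in\St\sigma$ and put $\sigma'=\sigma\cup\{v\}$. Then $C_{\sigma'}\subseteq C_\sigma$, and so
\[R\leqslant r(\sigma)\leqslant r(\sigma')\leqslant R.\]
Thus $p_{\sigma'}$ is a point of $C_\sigma$ nearest to $o$. By uniqueness, $p_\sigma=p_{\sigma'}\in C_v$. This holds for every $v\in\St\sigma$, so $p_\sigma$ is the required common point.
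\end{proof}

\begin{corollary}\label{cor:nerve}
Let $G$ be a group, let $\mF$ be a family of subgroups and let $L$ be a $d$-branched complex. Suppose that subgroups $P_v\leqslant G$ are given for the vertices $v$ of $L$, such that a set $U$ of vertices is a simplex if and only if $\langle P_v\mid v\in U\rangle\in\mF$. Then $\catd_{\mF}G>d$.
\end{corollary}

\begin{proof}
Suppose that $G$ acts on a complete $\CAT$ space of dimension at most $d$, and that the subgroups with a fixed point are exactly the members of $\mF$. Apply Proposition~\ref{prop:star} to the fixed point sets of the groups $P_v$. We obtain a simplex $\sigma$ with at most $d$ vertices such that $\langle P_v\mid v\in\St\sigma\rangle$ fixes a point. Then $\St\sigma$ is a simplex, so it is the only maximal simplex containing $\sigma$. This contradicts the assumption that $L$ is $d$-branched.
\end{proof}

\section{Branched flag complexes}\label{sec:branched}

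The goal of this section is the following theorem.

\begin{theorem}\label{thm:complexes}
For every $d\geqslant0$ there is a finite flag complex $L_d$ such that:
\begin{enumerate}
\item $L_d$ has no squares;
\item every non-empty full subcomplex of $L_d$ is homotopy equivalent to a finite graph, not necessarily connected;
\item $L_d$ is $d$-branched.
\end{enumerate}
\end{theorem}

The complex $L_0$ consists of two isolated vertices. To pass from $L_d$ to $L_{d+1}$ we take many copies of $L_d$ and join each maximal simplex of each copy to another copy. The copies are arranged along a finite graph of large girth.

\subsection{The construction}

Let $\Lambda$ be a finite flag complex with maximal simplices $F_1,\dots,F_a$, where $a\geqslant2$. Free groups are residually finite. Hence there is a finite group $\Gamma$, with generators $\gamma_1,\dots,\gamma_a$, in which no non-empty reduced word of length at most nine is trivial. Let $\mG$ be the Cayley graph of $\Gamma$. It has an edge $e(g,i)$ from $g$ to $g\gamma_i$ for each $g$ and $i$, and its girth is at least ten.

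\begin{definition}\label{def:plus}
Let $V$ be the vertex set of $\Lambda$. For $g\in\Gamma$, let $\Lambda_g$ be the copy of $\Lambda$ on the vertex set $\{g\}\times V$, and put
\[\Phi_g=\bigcup_{i=1}^a\,\{g\gamma_i^{-1}\}\times F_i.\]
This set contains no vertex of $\Lambda_g$. Regard $\Phi_g$ as a single simplex and form the join $M_g=\Phi_g\ast\Lambda_g$. Define the simplicial complex $\Lambda^+$ on the vertex set $\Gamma\times V$ by
\[\Lambda^+=\bigcup_{g\in\Gamma}M_g.\]
\end{definition}

\begin{example}
If $\Lambda=L_0$, then each $\Phi_g$ is an edge, and $M_g$ consists of two triangles glued along that edge.
\end{example}

For a vertex $v=(g,x)$ of $\Lambda^+$, let $T_v\subseteq\mG$ be the union of the closed edges $e(g,i)$ with $x\in F_i$. It is a star with centre $g$, so it is a tree of diameter at most two. By construction, for $h\in\Gamma$,
\begin{equation}\label{eq:support}
v\text{ is a vertex of }M_h\iff h\in T_v.
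\end{equation}

We will use two elementary facts. First, suppose that all vertices of a connected subgraph of $\mG$ lie within distance four of one vertex, where distance is measured in the subgraph. Then the subgraph is a tree, since otherwise it would contain a cycle of length at most nine. Second, finitely many pairwise intersecting subtrees of a tree intersect in a non-empty subtree.

\begin{lemma}\label{lem:full}
Let $u$ and $v$ be distinct vertices of $M_g$ that are not adjacent in $M_g$. Then both lie in $\Lambda_g$, and $T_u\cap T_v=\{g\}$. In particular, they are not adjacent in $\Lambda^+$.
\end{lemma}

\begin{proof}
Each vertex of $\Phi_g$ is adjacent to all other vertices of $M_g$. Thus $u=(g,x)$ and $v=(g,y)$, where $x$ and $y$ are not adjacent in $\Lambda$. No $F_i$ contains both $x$ and $y$. Since the elements $g\gamma_i$ are distinct, the stars $T_u$ and $T_v$ meet only in their centre. By \eqref{eq:support}, no $M_h$ with $h\neq g$ contains both vertices.
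\end{proof}

\begin{lemma}\label{lem:flag}
The complex $\Lambda^+$ is flag, and each $M_g$ is a full subcomplex. For every non-empty simplex $\sigma$, the intersection $T_\sigma=\bigcap_{v\in\sigma}T_v$ is a non-empty tree.
\end{lemma}

\begin{proof}
The complex $M_g$ is flag, being a join of flag complexes. By Lemma~\ref{lem:full}, vertices of $M_g$ that are pairwise adjacent in $\Lambda^+$ are pairwise adjacent in $M_g$, and so they span a simplex of $M_g$. In particular $M_g$ is full.

Let $\sigma$ be a non-empty set of pairwise adjacent vertices of $\Lambda^+$. By \eqref{eq:support}, the trees $T_v$ with $v\in\sigma$ intersect pairwise. Their union has diameter at most four, so it is a tree. Hence $T_\sigma$ is a non-empty tree. If $h$ is one of its vertices, then $\sigma$ consists of vertices of $M_h$, and it is a simplex by the first paragraph.
\end{proof}

\subsection{Properties of $\Lambda^+$}

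\begin{lemma}\label{lem:nosquare}
If $\Lambda$ has no squares, then $\Lambda^+$ has no squares.
\end{lemma}

\begin{proof}
Suppose that $v_1,v_2,v_3,v_4$ are the consecutive vertices of a square, and write $T_j=T_{v_j}$. Cyclically consecutive trees intersect. Their union therefore lies within distance four of a vertex of $T_1\cap T_2$, and so it is a tree.

If $T_1$ and $T_3$ are disjoint, then both $T_2$ and $T_4$ contain the path joining them. After renumbering we may thus assume that $T_1$ and $T_3$ share a vertex $g$. By Lemma~\ref{lem:full}, the vertices $v_1$ and $v_3$ lie in $\Lambda_g$ and $T_1\cap T_3=\{g\}$.

The subtrees $T_1,T_2,T_3$ intersect pairwise, so $g\in T_2$. Likewise $g\in T_4$. Applying Lemma~\ref{lem:full} to $v_2$ and $v_4$ shows that they also lie in $\Lambda_g$. The square is then contained in $\Lambda_g$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:graphs}
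If every non-empty full subcomplex of $\Lambda$ is homotopy equivalent to a finite graph, then the same is true of $\Lambda^+$.
\end{lemma}

\begin{proof}
Let $Y=\Lambda^+[U]$ be a non-empty full subcomplex. Consider the subcomplex
\[Z=\bigcup_{\emptyset\neq\sigma\in Y}|\sigma|\times T_\sigma\ \subseteq\ Y\times\mG.\]
We examine its two projections.

Let $Z_j$ be the preimage in $Z$ of the $j$-skeleton of $Y$. If $\tau$ is a face of $\sigma$, then $T_\sigma\subseteq T_\tau$. Hence $Z_j$ is obtained from $Z_{j-1}$ by attaching $|\sigma|\times T_\sigma$ along $\partial|\sigma|\times T_\sigma$, for each $j$-simplex $\sigma$. Every $T_\sigma$ is contractible by Lemma~\ref{lem:flag}. The gluing lemma and induction on $j$ show that $Z\to Y$ is a homotopy equivalence.

The projection to $\mG$ exhibits $Z$ as a graph of spaces in which some of the spaces may be empty. Since $M_g$ is full, \eqref{eq:support} shows that the space over a vertex $g$ is
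\[M_g[U]=(\Phi_g\cap U)\ast\Lambda_g[U].\]
This is a cone if $\Phi_g\cap U\neq\emptyset$, and is otherwise a full subcomplex of $\Lambda_g$. Thus each vertex space is empty or homotopy equivalent to a finite graph. The space over the interior of the edge $e(g,i)$ is the simplex $(\{g\}\times F_i)\cap U$, which is empty or contractible.

Up to homotopy, $Z$ is therefore obtained from a finite disjoint union of finite graphs by attaching finitely many edges. Hence $Y\simeq Z$ has the homotopy type of a finite graph.
\end{proof}

\begin{lemma}\label{lem:branched}
If $\Lambda$ is $d$-branched, then $\Lambda^+$ is $(d+1)$-branched.
\end{lemma}

\begin{proof}
In a flag complex, a simplex $\sigma$ lies in at least two maximal simplices if and only if $\St\sigma$ contains two distinct non-adjacent vertices.

Let $\sigma$ be a simplex of $\Lambda^+$ with at most $d+1$ vertices. We first find $h\in\Gamma$ such that $\sigma\in M_h$ and at most $d$ vertices of $\sigma$ lie in $\Lambda_h$. Choose $g$ with $\sigma\in M_g$. If $h=g$ does not work, then $\sigma$ is a simplex of $\Lambda_g$. In that case
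\[\sigma\subseteq\{g\}\times F_i\subseteq\Phi_{g\gamma_i}\]
for some $i$, and $h=g\gamma_i$ works, because no vertex of $\sigma$ lies in $\Lambda_h$.

Write $\sigma=\varphi\cup\tau$ with $\varphi\subseteq\Phi_h$ and $\tau\in\Lambda_h$. The simplex $\tau$ has at most $d$ vertices, so there are distinct non-adjacent vertices $u,v$ of $\Lambda_h$ such that $\tau\cup\{u\}$ and $\tau\cup\{v\}$ are simplices of $\Lambda_h$. Since $M_h$ is a join, $u$ and $v$ belong to $\St\sigma$. By Lemma~\ref{lem:full} they are not adjacent in $\Lambda^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexes}]
The complex $L_0$ is flag and has the three properties. Suppose that $L_d$ has been constructed. Being $d$-branched, it has at least two maximal simplices, so we may set $L_{d+1}=L_d^+$. Lemmas~\ref{lem:flag}--\ref{lem:branched} show that $L_{d+1}$ has the required properties.
\end{proof}

\section{Main theorems}\label{sec:main}

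\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix a chamber $c$ of the building. For $J\subseteq S$, let $P_J$ be the stabiliser of the $J$-residue containing $c$, and write $P_s=P_{\{s\}}$. Put $G_J=\langle P_s\mid s\in J\rangle$. We claim that $G_J\in\mF$ if and only if $J$ is spherical.

If $J$ is spherical, then $G_J\leqslant P_J\in\mF$. Suppose that $J$ is not spherical. By chamber transitivity, $P_s$ is transitive on the $s$-panel of $c$. Induction on the length of a gallery shows that $G_J$ is transitive on the $J$-residue of $c$. This residue has infinite diameter in the gallery metric, because $W_J$ is infinite. On the other hand, every member of $\mF$ preserves a spherical residue, so all of its orbits on chambers are bounded. Thus $G_J\notin\mF$, which proves the claim.

Now apply Corollary~\ref{cor:nerve} to the $d$-branched full subcomplex of the nerve and the corresponding groups $P_s$. The last assertion is the case of $W$ acting on its thin building. There $P_s=\langle s\rangle$ and $\mF$ is the family of finite subgroups.
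\end{proof}

\begin{lemma}\label{lem:union}
Let $n\geqslant2$, let $L'$ be a full subcomplex of some $L_d$, possibly empty, and let $L=N_n\sqcup L'$. Then $W_L$ is hyperbolic and $\vcd W_L=\ugd W_L=\dim B=n$.
\end{lemma}

\begin{proof}
The complex $L$ is flag and has no squares, so $W_L$ is hyperbolic. Every link in $L$ is the disjoint union of a subcomplex of $N_n$ and a full subcomplex of $L_d$. Since $n-1\geqslant1$, it is homotopy equivalent to a finite complex of dimension at most $n-1$. Lemma~\ref{lem:bestvina} gives $\dim B\leqslant n$. We also have $\vcd W_L\geqslant\vcd W_{N_n}=n$, and \eqref{eq:chain} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Enumerate the vertices of $L_d$ as $v_1,\dots,v_m$. For $0\leqslant j\leqslant m$, let $W_j$ be the right-angled Coxeter group of
\[N_n\sqcup L_d[\{v_1,\dots,v_j\}],\]
and put $c_j=\catd W_j$. By Lemma~\ref{lem:union}, each $W_j$ is hyperbolic, has a Bestvina complex of dimension $n$, and satisfies $\vcd W_j=\ugd W_j=n$.

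The Davis complex of $W_0$ has dimension $n$, so $c_0\leqslant n\leqslant d$. Theorems~\ref{thm:criterion} and~\ref{thm:complexes} give $c_m>d$. By Lemma~\ref{lem:step}, we have $c_j\leqslant c_{j+1}\leqslant c_j+1$ for all $j$. Therefore $c_j=d$ for some $j$, and we take $W=W_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $L=L_{d+1}$ and $W=W_L$. The group $W$ is hyperbolic, and $\dim B\leqslant2$ by Lemma~\ref{lem:bestvina}.

Let $\sigma$ be a simplex of $L$ with at most $d$ vertices. Since $L$ is $(d+1)$-branched, the flag complex $\Lk\sigma$ is $1$-branched. In particular it is non-empty, and it has no vertex whose neighbours are pairwise adjacent. Every finite non-empty chordal graph has such a vertex \cite{Dir}. Hence $\Lk\sigma$ has a full subcomplex which is a cycle of length at least four, and the length is at least five because $L$ has no squares. The corresponding subgroup of $W_{\Lk\sigma}$ is the reflection group of a compact right-angled hyperbolic polygon. It follows that $W_{\Lk\sigma}$ contains the fundamental group of a closed hyperbolic surface. Taking $\sigma=\emptyset$ gives $\vcd W\geqslant2$, and thus $\dim B=2$.

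Suppose now that $W$ acts by isometries on a complete $\CAT$ space of dimension at most $d$. Let $C_v$ be the fixed point set of the generator $v$. Every simplex of $L$ generates a finite group, so Proposition~\ref{prop:star} applies. It provides a simplex $\sigma$ with at most $d$ vertices and a point fixed by every generator in $\St\sigma$. The stabiliser of this point contains $W_{\Lk\sigma}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:buildings}]
Take the Coxeter system with nerve $N_n\sqcup L_d$. Part~(1) follows from Lemma~\ref{lem:union}, inequality~\eqref{eq:chain} and Theorem~\ref{thm:criterion}.

For part~(2), note that the Bestvina complex of $W$ is a locally finite polyhedron of dimension $n$ with a proper cocompact $W$-action. Any invariant metric inducing its topology is therefore complete. If such a metric were $\CAT$, we would have $\catd W\leqslant n\leqslant d$, contrary to part~(1).
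\end{proof}

\begin{example}[Graph products]
Let $G$ be a graph product of non-trivial countable groups over the complex $L_d$, where $d\geqslant1$. Let $\mF$ be the family generated by the direct products associated to the simplices of $L_d$. The group $G$ acts chamber transitively on a building whose Weyl group is $W_{L_d}$ (see \cite[Section~8.3]{PP}). Hence $\fgd G\leqslant2$ and $\catd_{\mF}G>d$, whatever the vertex groups are. This applies in particular to the right-angled Artin group of $L_d$.
\end{example}

\section{Final remarks and open questions}\label{sec:questions}

Our lower bounds apply to all actions, and in particular to cocompact ones. The action of dimension exactly $d$ in Theorem~\ref{thm:pairs} is not claimed to be cocompact.

Every argument for $\catd W$ given here uses fixed points of finite subgroups, and so gives no information about torsion-free subgroups. Bridson's example \cite{Bri} shows that the $\CAT$ dimension, defined there using semisimple actions, can drop on passing to a subgroup of index two.

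\begin{ques}
Is there a constant $c$ such that every group $W_{L_d}$ has a finite-index subgroup acting properly and cocompactly on a $\CAT$ space of dimension at most $c$?
\end{ques}

Theorem~\ref{thm:pairs} shows that the second inequality in
\[\vcd G\leqslant\ugd G\leqslant\catd G\]
cannot be reversed up to any function, even for Coxeter groups. We have not been able to settle the corresponding problem for the first inequality, which can be strict for finite extensions of Coxeter groups \cite{LP}, \cite{PP}. The Coxeter groups constructed here satisfy $\ugd W=\vcd W$, so they do not bear on it.

\begin{ques}
Is $\ugd G$ bounded by a function of $\vcd G$ for virtually torsion-free groups $G$? Is this true at least for finite extensions of Coxeter groups?
\end{ques}

\end{document}
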